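\documentclass[12pt]{amsart}

\newcommand{\para}[1]{\medbreak\noindent{\bf #1}}
\newcommand{\done}{\hfill$\diamondsuit$}
\newcommand{\TT}{\mathcal T}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Satellite Knots with a Meridional Generator]{On Two-Generator
Satellite Knots\\ with a Meridional Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleiler and Jones classified the satellite knots in the $3$-sphere whose
group is generated by a meridional element and one other element. We give a
short proof of their theorem. A ping-pong argument on the tree of the torus
decomposition moves the second generator into a torus knot group, and a pair
of $2\times2$ matrices replaces the cancellation theory.
\end{abstract}

\maketitle

\section*{Introduction}

A knot that is one bridge with respect to an unknotted torus has tunnel
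number one, and its group is generated by a meridian and one further element.
The converse is a case both of the conjecture that two-generator knots have
tunnel number one and of the meridional generator conjecture. Bleiler and
Jones \cite[Theorem 3.1]{BJ2} proved the converse for satellite knots, by
showing that such a generating pair forces the structure which Morimoto and
Sakuma \cite{MS} had found for tunnel number one satellites.

Two proofs are known to us. The original one refers composite knots to
Norwood \cite{N} and cable knots to Bleiler \cite{B}. For the other knots it
sorts generating pairs by their normal forms, using \cite{BJ1}, and ends with
a case-by-case count of cancellations in ${\bf Z}_p*{\bf Z}_q$. Later, Boileau
and Weidmann \cite{BW} used a theorem of Kapovich and Weidmann \cite{KW} to
describe the torus decompositions of all two-generator $3$-manifolds. Their
Corollary 7, on manifolds with a peripheral generator, is a by-product of the
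proof of that classification.

Here the theorem, stated as 3.1, is proved directly. Let $m,g$ be the
generators, with $m$ meridional. One substitution $g\mapsto m^ig$ makes $g$
move a base vertex $v$ of the tree of the torus decomposition only a short
way. On the other hand, the segment from $v$ to $gv$ must cross a lift of
every decomposing torus. Comparing these two facts determines the
decomposition and puts $g$ in the group of a torus knot. No list of
generating pairs or of two-generator Seifert pieces is needed, and neither
\cite{N} nor \cite{B} is used. As in \cite{BJ2}, the torus decomposition is
taken as known, and the two-bridge link is recognized at the end by the
theorem of Boileau and Zimmermann \cite{BZ}.

The closest earlier work is \cite{BW}, and several ingredients come from it.
Lemma 1.5 is essentially \cite[Lemma 1]{BW}. Lemma 2.2 is a special case of
the Kapovich--Weidmann theorem; see \cite[Theorem 3]{BW} and the remark after
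it. The idea in 2.7 of killing a power of the boundary curve appears, in terms
of $2$-orbifolds, in \cite[Lemma 6]{BW}. The intermediate statement 3.6 is
that of \cite[3.10]{BJ2}. All of these are proved below. Our contribution is
the short proofs and the short route from them to the theorem.

Section 1 collects the topology and Section 2 three lemmas on groups. The
theorem is stated and proved in Section 3.

\section{Topological Background}

\para{1.1.} Throughout, $K\subset S^3$ is a satellite knot, $X$ is its
exterior and $G=\pi_1(X)$. The group $G$ is torsion free, and it is not free
since it contains ${\bf Z}^2$. We use the wide definition of \cite{BJ2}: an
element of $G$ is {\it meridional} if it is conjugate to the class of a simple
closed curve on $\partial X$, of any slope. The knot is {\it $(1,1)$
presented} if $G=\gen{m,g}$ with $m$ meridional. A link exterior is {\it
simple} if it contains no essential torus.

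\para{1.2.} We use the torus decomposition of $X$ in the following form
(\cite{JS}, \cite{J}, \cite{T}; see \cite[Section 4]{L} for an account). A
finite non-empty family of disjoint incompressible tori cuts $X$ into {\it
pieces}, each of which is hyperbolic or Seifert fibred. A Seifert piece is one
of the following:
\begin{itemize}
\item a torus knot exterior, fibred over a disc with two cone points of
coprime orders;
\item a cable space, fibred over an annulus with one cone point;
\item a composing space, fibred over a planar surface with at least three
boundary circles.
\end{itemize}
Where two Seifert pieces meet, their fibres have different slopes. Each torus
separates $X$, and its side away from $\partial X$ is the exterior of a
non-trivial knot. If the piece containing $\partial X$ is a cable space, then
$K$ is a cable of a non-trivial knot and the fibre is the cabling slope.

\para{1.3.} The lifts of the tori cut the universal cover of $X$ into {\it
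chambers}. Let $\TT$ be the dual tree, on which $G$ acts without inversions.
The quotient $\Gamma=\TT/G$ is a finite tree, with a vertex for each piece and
an edge for each torus. A vertex $w$ of $\TT$ lies over a piece $X_w$, and its
stabilizer is $G_w=\pi_1(X_w)$. Each boundary plane of the chamber $w$ either
corresponds to an edge at $w$ or covers $\partial X$. Write $\St(w)$ for the
union of the closed edges at $w$, and $\Fix(h)$ for the fixed set of $h\in G$
in $\TT$.

\para{1.4. Lemma.} {\it If $h\ne1$ preserves two distinct boundary planes of
the chamber $w$, then $X_w$ is Seifert fibred, $h$ is a power of its regular
fibre, and $\Fix(h)=\St(w)$.}

\para{1.5. Lemma.} {\it Suppose that $g$ fixes a vertex of $\TT$, and that $u$
is a vertex moved by $g$ but fixed by $g^n$ for some $n\neq0$. Then $g$ fixes
a vertex $w$ adjacent to $u$, and $X_w$ is Seifert fibred.}

\para{1.6.} ({\it Proofs of 1.4 and 1.5.}) In a hyperbolic piece, the
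stabilizers of distinct boundary planes are parabolic groups with distinct
fixed points, so they meet trivially. Hence $X_w$ in 1.4 is Seifert fibred.
Its base is orientable with negative Euler characteristic. So the fibre is
central in $G_w$, and $G_w$ modulo the fibre acts faithfully on a convex subset
of ${\bf H}^2$ bounded by geodesics, one for each boundary plane. A
non-trivial element preserving one of these geodesics translates along it and
preserves no other. Thus $h$ is a power of the fibre, and it fixes $\St(w)$.
If it fixed a second edge at a neighbour $w'$ of $w$, it would also be a power
of the fibre of $X_{w'}$. This is impossible, as the two fibres have different
slopes.

For 1.5, let $w$ be the vertex of $\Fix(g)$ nearest to $u$, and let $e$ be the
first edge of $[w,u]$. Then $ge\ne e$, and $g^n\neq1$ fixes both $e$ and $ge$.
By 1.4, $X_w$ is Seifert fibred and $u\in\Fix(g^n)=\St(w)$. \done

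\para{1.7. Theorem \cite[Corollary 3.3]{BZ}.} {\it A link in $S^3$ whose group
is generated by two meridians is a two-bridge link.}

\para{1.8.} Two further results are needed only when the slope of $m$ is not
that of the meridian of $K$. The first is that a non-integral surgery on a
non-trivial knot in $S^3$ is never simply connected \cite{CGLS}. The second is
Perelman's theorem that a closed simply connected $3$-manifold is $S^3$; see
\cite{MT}.

\section{Algebraic Background}

\para{2.1.} We recall some facts about an automorphism $h$ of a tree, acting
without inversions \cite{S}. Either $h$ is {\it elliptic}, that is, it fixes a
non-empty subtree, or it translates along an axis. Let $Z(h)$ be the fixed
subtree or the axis. Then $Z(h)\subset Z(h^n)$ for $n\ne0$, and every segment
$[z,hz]$ meets $Z(h)$. If $h$ is elliptic, it fixes the midpoint of $[z,hz]$.
If not, then $Z(h^n)=Z(h)$ and $d(z,h^nz)\ge d(z,hz)>0$ for $n\neq0$.

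\para{2.2. Lemma.} {\it Let a non-free group $\gen{m,g}$ act on a tree $\TT$
without inversions. Suppose that all powers $m^j$, $j\neq0$, have the same
non-empty fixed subtree $Y$. Then, after $g$ is replaced by a suitable $m^ig$,
the subtree $g^nY$ meets $Y$ for some $n\ne0$.}

\para{2.3.} ({\it Proof of 2.2.}) We may assume that $gY$ misses $Y$. Call the
components of $\TT-Y$ {\it branches}. Each is attached to $Y$ by a single
edge, so $\gen m$ permutes the branches freely. Let $U_+$ and $U_-$ be the
branches containing $gY$ and $g^{-1}Y$. Replacing $g$ by $m^ig$ changes $U_+$
to $m^iU_+$ and leaves $U_-$ alone. So we may arrange that $U_+$ and $U_-$ are
either equal or in different $\gen m$-orbits. With $U=U_+\cup U_-$ and
$W=\TT-U$, this gives
$$m^jU\subset W\qquad\text{for all }j\ne0.$$

Suppose that $g^nY$ misses $Y$ for all $n\ne0$. We claim that $g^nY\subset U$.
If $g$ has an axis meeting $Y$, then $g^nY$ lies in the branch containing the
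forward or the backward end of the axis, according to the sign of $n$.
Otherwise $Z(g^n)$ misses $Y$. For $z\in Y$, the segment $[z,g^nz]$ meets
$Z(g^n)\supset Z(g)$ and enters only one branch, so $g^nY$ lies in the branch
containing $Z(g)$. In both cases the branch depends only on the sign of $n$,
which proves the claim.

Now $W$ is connected, contains $Y$ and misses $g^{-n}Y$. Hence $g^nW$ is
connected, contains $g^nY$ and misses $Y$. Therefore
$$g^nW\subset U\qquad\text{for all }n\ne0.$$
By the ping-pong lemma $\gen{m,g}$ is free, a contradiction. \done

\para{2.4. Lemma.} {\it Suppose that $A*_CB$ is generated by subgroups
$A'\le A$ and $B'\le B$ with $A'\cap C=B'\cap C$. Then $A'=A$ and $B'=B$.}

\para{2.5.} ({\it Proof of 2.4.}) Write an element of $A$ as a shortest
product of elements of $A'\cup B'$. If there are two or more factors, none
lies in $C$, since such a factor belongs to both $A'$ and $B'$ and could be
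merged with a neighbour. The factors then alternate between $A-C$ and $B-C$,
and by the normal form theorem the product is not in $A$. So the element lies
in $A'$ or in $B'\cap A=B'\cap C\subset A'$. The same argument applies to $B$.
\done

\para{2.6. Lemma.} {\it Let $B$ be the group of a non-trivial torus knot, $C$
a peripheral subgroup and $y\in C$ the regular fibre. If $B=\gen{C,g}$, then
$\gen{C',g}\cap C=C'$ for every subgroup $C'$ of $C$ containing $y$.}

\para{2.7.} ({\it Proof of 2.6.}) We have
$B/\gen y=\gen{a,b\mid a^p,b^q}$ with $p,q\ge2$, and $C$ has a basis $x,y$ in
which $x$ maps to $ab$. So $C'=\gen{x^k,y}$ with $k\ge0$, and we may assume
that $k\ne1$. Put $\alpha=e^{\pi i/p}$ and $\beta=e^{\pi i/q}$, and define
$\phi:B\to B/\gen y\to PSL_2({\bf C})$ by
$$
a\mapsto\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}\beta&0\\ \tau&\beta^{-1}\end{pmatrix}.
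$$
The product of these matrices has trace $\alpha\beta+(\alpha\beta)^{-1}+\tau$.
Choose $\tau$ to make this $2\cos(\pi/k)$ if $k\ge2$, and $3$ if $k=0$. Then
$\phi(x)$ has order $k$, or infinite order if $k=0$. Hence
$C\cap\ker\phi=C'$.

Suppose that $c\in\gen{C',g}\cap C$ is not in $C'$. Then $\phi(c)\ne1$ is a
power of both $\phi(x)$ and $\phi(g)$. A M\"obius transformation has the same
fixed points as each of its non-trivial powers, so $\phi(x)$ and $\phi(g)$
have the same fixed set in the Riemann sphere. In a suitable coordinate they
are both translations or both of the form $z\mapsto\lambda z$. They generate
$\phi(B)$, so all non-trivial elements of $\phi(B)$ have the same fixed set.
But the images of $a$ and $b$ are non-trivial, and the second fixes $0$ while
the first does not. \done

\section{The $(1,1)$ Presented Satellite Knots}

\para{3.1. Theorem (Bleiler--Jones).} {\it Let $K\subset S^3$ be a $(1,1)$
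presented satellite knot. Then a torus $T$ cuts its exterior into a simple
link exterior $X_A$ and a torus knot exterior $X_B$. The space $X_A$ is the
exterior of a two-bridge link in $S^3$, and the meridian of this link on $T$
is the regular fibre of $X_B$.}

\para{3.2. Corollary.} {\it Such a knot has tunnel number one and is one
bridge with respect to a torus.}

\para{3.3.} Let $G=\gen{m,g}$ with $m$ meridional. As $G$ is not cyclic, $m$
is represented by an essential simple closed curve on $\partial X$. It
preserves a plane covering $\partial X$; let $v$ be the chamber containing
this plane.

If $X_v$ is Seifert fibred with regular fibre $m$, then by 1.4 every $m^j$,
$j\ne0$, has fixed set $Y=\St(v)$. In all other cases no such $m^j$ is a power
of a fibre of $X_v$, so by 1.4 each has fixed set $Y=\{v\}$. Thus 2.2 applies.
After replacing $g$ by some $m^ig$, we may assume that
\begin{equation}\label{near}
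g^nY\cap Y\ne\emptyset\quad\text{for some }n\ne0.
\end{equation}
On the other hand,
\begin{equation}\label{far}
\text{the segment $[v,gv]$ projects onto all of $\Gamma$.}
\end{equation}
Indeed, $g$ is represented by a loop based in $X_v$ which crosses only the
tori corresponding to edges of $[v,gv]$. If this loop missed a torus of the
decomposition, both $m$ and $g$ would lie in the group of the side containing
$\partial X$. That group is a proper factor of the amalgam defined by the
torus, because the other side is a non-trivial knot exterior.

\para{3.4. Proposition.} {\it There are exactly two pieces, $X_v$ and a torus
knot exterior $X_w$. The vertex $w$ can be chosen adjacent to $v$ and fixed by
$g$.}

\para{3.5.} ({\it Proof of 3.4.}) Suppose that $Y=\{v\}$. By \eqref{near},
$g^n$ fixes $v$, so $g$ is elliptic. By \eqref{far}, $gv\ne v$. Lemma 1.5
gives a neighbour $w$ of $v$, fixed by $g$, with $X_w$ Seifert fibred. Then
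$[v,gv]=[v,w]\cup g[v,w]$ projects to a single edge, which by \eqref{far} is
all of $\Gamma$. So $X_w$ has one boundary torus, and is a torus knot
exterior.

It remains to exclude $Y=\St(v)$. Here \eqref{near} gives $d(v,g^nv)\le2$. If
$g$ is not elliptic, then $d(v,gv)\le2$. If $g$ is elliptic, then $g^n$ fixes
the midpoint of $[v,g^nv]$, so by 1.5 the element $g$ fixes a vertex $w$ with
$d(v,w)\le2$, and $[v,gv]\subset[v,w]\cup g[v,w]$. In either case the image of
$[v,gv]$ in the tree $\Gamma$ is covered by a path of length at most two
starting at $X_v$. Such a path contains at most one edge incident to $X_v$. By
\eqref{far}, the Seifert piece $X_v$ has just two boundary tori, so it is a
cable space.

Thus $K$ is the $(r,s)$ cable of a non-trivial knot $J$, with $s\ge2$, and $m$
is the cabling slope. This is already a contradiction if $m$ is the meridian
of $K$. In general, the cabling annulus has core $m$ and cuts $X$ into a solid
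torus and the exterior of $J$. Killing $m$ therefore turns $G$ into
${\bf Z}_s*\pi_1(J(r/s))$, where $J(r/s)$ is the result of $r/s$ surgery on
$J$. By 1.8 this group is not cyclic, although it is generated by the image of
$g$. \done

\medbreak
Put $X_A=X_v$, $X_B=X_w$ and $T=X_A\cap X_B$. Then $G=A*_CB$, where $A=G_v$
contains $m$, $B=G_w$ contains $g$, and $C=\pi_1(T)$ is the stabilizer of
$[v,w]$. Let $y\in C$ be the regular fibre of $X_B$.

\para{3.6. Proposition.} {\it The group $A$ is generated by $m$ and $y$.}

\para{3.7.} ({\it Proof of 3.6.}) Lemma 2.4, applied to the subgroups $A$ and
$\gen{C,g}$, shows that $B=\gen{C,g}$. Now put
$$A'=\gen{m,y},\qquad C'=A'\cap C,\qquad B'=\gen{C',g}.$$
By 2.6, $B'\cap C=C'=A'\cap C$. Since $A'$ and $B'$ together generate $G$, a
second application of 2.4 gives $A'=A$. \done

\para{3.8.} ({\it Proof of 3.1.}) The piece $X_A$ has two boundary tori, so it
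is hyperbolic or a cable space, and hence simple. Fill $\partial X$ along $m$
and $T$ along $y$. By 3.6 the result is simply connected, so it is $S^3$ by
1.8. (If $m$ is the meridian of $K$, this is elementary: the first filling
gives the companion solid torus, and $y$ generates its group.) The cores of
the two fillings form a link with exterior $X_A$ and meridians $m$ and $y$.
These generate its group, so the link is two-bridge by 1.7. \done

\para{3.9.} ({\it Proof of 3.2.}) Fill $X_A$ along $m$ only. The bridge sphere
cuts the result into two solid tori. Each contains a trivial arc of the core
of the filling and meets $T$ in a longitudinal annulus of slope $y$. The
essential vertical annulus cuts $X_B$ into two solid tori, which also meet $T$
in annuli of slope $y$. Gluing the four solid tori in pairs along these annuli
gives two solid tori, each containing a trivial arc. So in the manifold
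obtained by filling $X$ along $m$, the core is one bridge with respect to a
Heegaard torus. Hence $X$ has Heegaard genus two, and $K$ has tunnel number
one. If $m$ is the meridian of $K$, that core is $K$ itself. For other slopes,
use the fact that every tunnel number one satellite in $S^3$ is one bridge
with respect to a torus (\cite{MS}, \cite{E}). \done

\end{document}
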